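\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}
\usepackage{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\begin{center}
\Large{\textbf{The Poincar\'e inequality for Ornstein--Uhlenbeck type processes:\\ A necessary and sufficient condition}}\\
\large{Claude. Autonomous unpublished manuscript}
\end{center}

\bigskip

\textbf{Abstract: } We determine when the stationary law of a real Ornstein--Uhlenbeck process driven by a L\'evy process satisfies the Poincar\'e inequality for the Dirichlet form of the process. The inequality holds if and only if the noise satisfies Cram\'er's condition and the tails of the stationary density pass Raabe's convergence test. This covers every L\'evy process except the compound Poisson ones with a singular jump distribution and a low jump rate. For these the two conditions are still necessary, and we show that they are not sufficient. For heavy-tailed noise the criterion is expressed through the L\'evy measure alone. It depends on the location of the large jumps and not only on the tail index. In particular, the inequality can fail for semistable noise, and for noise whose L\'evy measure has the same tail asymptotics as a stable one.

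\bigskip

\section{Introduction}\label{sec1}

An \textit{Ornstein--Uhlenbeck (OU) type process} is a solution of
\begin{equation}\label{OU}
dX(t)=-X(t)\,dt+dL(t),
\end{equation}
where the \textit{background driving L\'evy process} $L$ is real valued and not deterministic. A general rate of mean reversion reduces to \eqref{OU} by a linear change of time. We write $(a,b,\Pi)$ for the L\'evy--Khintchine triplet of $L$, so that its generator is
\begin{equation*}
\cL g(x)=ag'(x)+\frac b2 g''(x)+\int_\R\left(g(x+y)-g(x)-yg'(x)\1_{[-1,1]}(y)\right)\Pi(dy).
\end{equation*}
We always assume that $\int_{|y|>1}\log|y|\,\Pi(dy)<\infty$. Then $X$ has a unique stationary distribution $\mu$, and every non-degenerate self-decomposable law arises in this way \cite[Theorem 17.5]{sato1999}.

The \textit{Dirichlet form} of $X$ is
\begin{equation*}
\cE(g)=\int_\R\Gamma(g)\,d\mu,\qquad \Gamma(g)(x)=\frac b2 g'(x)^2+\frac12\int_\R\left(g(x+y)-g(x)\right)^2\Pi(dy).
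\end{equation*}
Here and below $g$ ranges over the real smooth functions that are bounded together with all their derivatives. Let $\lambda\geq0$ be the largest constant such that
\begin{equation}\label{PI}
\lambda\Var_\mu(g)\leq\cE(g)\quad\text{for all } g.
\end{equation}
The \textit{Poincar\'e inequality} holds if $\lambda>0$. Inequality \eqref{PI} is the differential form of the estimate $\Var_\mu(P_tg)\leq e^{-2\lambda t}\Var_\mu(g)$ for the transition semigroup of $X$. When $L$ is Brownian motion, it is the Gaussian Poincar\'e inequality. The problem considered here is to find the L\'evy processes for which $\lambda>0$.

The known sufficient condition comes from infinite divisibility. Put
\begin{equation*}
M^+(x)=\Pi((x,\infty)),\qquad M^-(x)=\Pi((-\infty,-x)),\qquad x>0.
\end{equation*}
The law $\mu$ has Gaussian variance $b/2$ and L\'evy density $n(\pm x)=M^\pm(x)/x$. By \cite{chen1985}, see also \cite{wu2000},
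\begin{equation}\label{chen}
\Var_\mu(g)\leq\frac b2\int_\R (g')^2\,d\mu+\int_\R\int_\R\left(g(x+y)-g(x)\right)^2n(y)\,dy\,\mu(dx).
\end{equation}
Hence $\lambda>0$ whenever
\begin{equation}\label{domination}
n(y)\,dy\leq C\,\Pi(dy).
\end{equation}
Conditions of this type are used by \cite{rockner2003} in Hilbert spaces and by \cite{gentil2008} in $\R^d$. They cover stable noise. However, \eqref{domination} fails for every singular $\Pi\neq0$ and for every $\Pi\neq0$ that vanishes near the origin. It fails, for instance, for the sum of a Brownian motion and a Poisson process. \cite{kulik2011} gave other sufficient conditions for exponential convergence in $L^2(\mu)$ with a constant in front of the exponential, which is a weaker property since $X$ is not reversible. Non-local Poincar\'e inequalities in which the measure and the jump kernel are prescribed separately are studied in \cite{mouhot2011}, \cite{chenwang2014} and \cite{wangwang2015}. To our knowledge, no necessary and sufficient condition for $\lambda>0$ has been given.

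We show that there are two obstructions to the Poincar\'e inequality:
\begin{itemize}
\item the noise may be close to a lattice at arbitrarily fine scales,
\item there may be long and distant intervals which the process enters by its drift, but almost never by a large jump.
\end{itemize}
Under the mild assumption \eqref{A} below there is no other. The second obstruction can be read off the density $f$ of $\mu$. It is absent exactly when the integrability of $f$ at infinity can be verified by Raabe's test. The results are one-dimensional, because the proofs rely on the unimodality theorem of \cite{yamazato1978}.

Section \ref{sec2} introduces the quantities that enter the criterion. The theorems are stated in Section \ref{sec3}, applied to examples in Section \ref{sec4} and proved in Section \ref{sec5}.

\section{Basic assumptions}\label{sec2}

\subsection{Preliminaries}

We use the following facts about $\mu$.
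\begin{itemize}
\item It is absolutely continuous \cite[Theorem 27.13]{sato1999} and unimodal \citep{yamazato1978}. We fix a mode $m$ and a density $f$ which is non-decreasing on $(-\infty,m]$ and non-increasing on $[m,\infty)$. The value $f(m)$ may be infinite.
\item Its support is unbounded. If the support is bounded below, then $b=0$ and $\Pi((-\infty,0))=0$ \cite[Corollary 24.4 and Theorem 24.7]{sato1999}.
\item If $b>0$ or $\Pi(\R)>1$, then $f$ is bounded. This is clear for $b>0$. For $\Pi(\R)>1$ the characteristic function of $\mu$ is integrable \cite[Lemma 28.5]{sato1999}.
\end{itemize}
For the sufficiency part of the criterion we assume that
\begin{equation}\label{A}
b>0,\quad\text{or}\quad\Pi(\R)>1,\quad\text{or}\quad\Pi\text{ has a non-zero absolutely continuous part.}
\end{equation}
This includes all processes with infinitely many jumps on bounded time intervals.

\subsection{Behavior of the noise at high frequencies}

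Let
\begin{equation*}
\psi(\zeta)=-\log\left|\E e^{i\zeta L(1)}\right|=\frac b2\zeta^2+\int_\R(1-\cos\zeta y)\,\Pi(dy),\qquad \psi_*=\liminf_{|\zeta|\to\infty}\psi(\zeta).
\end{equation*}
The inequality $\psi_*>0$ is \textit{Cram\'er's condition} for $L(1)$. It holds if $b>0$ or if $\Pi$ has a non-zero absolutely continuous part.

\subsection{Behavior of the density at infinity}

If $f$ is positive near $+\infty$, we set
\begin{equation}\label{raabe}
\rho_+(R)=\liminf_{x\to\infty}\frac xR\left(\frac{f(x)}{f(x+R)}-1\right),\qquad\rho_+=\sup_{R>0}\rho_+(R),
\end{equation}
and otherwise we set $\rho_+=\infty$. We define $\rho_-$ in the same way from $f(-x)$ and call $\rho_\pm$ the \textit{Raabe indices} of $f$. Since $st-1\geq(s-1)+(t-1)$ for $s,t\geq1$, the non-negative function $R\mapsto R\rho_+(R)$ is superadditive. Therefore
\begin{equation}\label{fekete}
\rho_+=\lim_{R\to\infty}\rho_+(R).
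\end{equation}

\section{Main results}\label{sec3}

The criterion involves three numbers in $[0,\infty]$:
\begin{itemize}
\item $\psi_*$, which measures the distance of the noise from lattice noise,
\item $\rho_+$ and $\rho_-$, which measure the decrease of $f$ across distant intervals of fixed length.
\end{itemize}

\begin{theorem}\label{thm1}
Let $X$ be an OU type process and let $\lambda$ be the constant in \eqref{PI}.
\begin{enumerate}[(I)]
\item One always has
\begin{equation*}
\lambda\leq\psi_*,\qquad 1+2\lambda\leq\min\{\rho_+,\rho_-\}.
\end{equation*}
\item If \eqref{A} holds, then $\lambda>0$ if and only if
\begin{equation}\label{criterion}
\psi_*>0,\qquad\rho_+>1,\qquad\rho_->1.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
The second bound in (I) is an equality for symmetric stable noise, see Subsection \ref{ex:stable}. Assumption \eqref{A} cannot be dropped from (II), see Subsection \ref{ex:singular}. We do not give a criterion for the compound Poisson processes that \eqref{A} excludes.
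\end{remark}

The next theorem relates the Raabe indices to the L\'evy measure. It is stated for $\rho_+$, and the version for $\rho_-$ follows on replacing $L$ by $-L$.

\begin{theorem}\label{thm2}
Let $X$ be an OU type process.
\begin{enumerate}[(I)]
\item If there are $R_1,c_1>0$ such that
\begin{equation}\label{window}
\Pi((x,x+R_1])\geq c_1\frac{M^+(x)}{x}\quad\text{for all large }x,
\end{equation}
then $\rho_+>1$.
\item Suppose that both tails of $\Pi$ are of dominated variation, that is,
\begin{equation}\label{DV}
0<M^\pm(x)\leq CM^\pm(2x),\qquad x\geq1.
\end{equation}
Let $w(x)=n(x+1)$ for $x\geq0$ and $w(x)=n(x-1)$ for $x<0$. Then $\rho_+>1$ if and only if
\begin{equation}\label{heavy}
\liminf_{x\to\infty}\frac1{w(x)}\int_{y>x/2}w(x-y)\,\Pi(dy)>0.
\end{equation}
\end{enumerate}
\end{theorem}

Condition \eqref{window} follows from \eqref{domination}. It concerns only the large jumps, and only the masses of intervals of a fixed length. It holds trivially when the positive jumps are bounded.

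Part (II) applies to all L\'evy measures with two regularly varying tails. Suppose, for example, that $\Pi$ is symmetric and $M^+(x)\asymp x^{-\gamma}$ as $x\to\infty$ for some $\gamma>0$. Under \eqref{A} and Cram\'er's condition, the Poincar\'e inequality then holds if and only if
\begin{equation}\label{power}
\liminf_{x\to\infty}\,x^{1+\gamma}\int_{y>x/2}\frac{\Pi(dy)}{(1+|x-y|)^{1+\gamma}}>0.
\end{equation}

\section{Examples}\label{sec4}

Throughout this section $0<\gamma<2$.

\subsection{Stable and semistable noise}\label{ex:stable}

Let $b=0$ and $\Pi(dy)=|y|^{-1-\gamma}dy$. Then $n(y)dy=\gamma^{-1}\Pi(dy)$, and \eqref{chen} gives $\lambda\geq\gamma/2$. Definition \eqref{raabe} implies $f(x)=O(x^{-\rho})$ for every $\rho<\rho_+$, so $\rho_+\leq1+\gamma$. By Theorem \ref{thm1}(I), $\lambda=\gamma/2$ and $\rho_\pm=1+\gamma$.

Now take the semistable L\'evy measure $\Pi=\sum_{k\in\Z}2^{-k\gamma}(\delta_{2^k}+\delta_{-2^k})$. At $x=3\cdot2^k$ the expression in \eqref{power} is $O(x^{-\gamma})$. Hence $\lambda=0$, with or without a Gaussian component.

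\subsection{Noise with bounded jumps}

If $\Pi$ has bounded support and \eqref{A} holds, then $\lambda>0$ if and only if $\psi_*>0$. Thus the Poincar\'e inequality holds for the sum of a Brownian motion and a Poisson process. It also holds for a compound Poisson process of any rate whose jumps are uniform on $[1,2]$.

\subsection{Heavy-tailed noise with discrete jumps}

Let $b>0$, $p\geq1$ and $\Pi=\sum_{k\geq1}k^{-1-p\gamma}(\delta_{k^p}+\delta_{-k^p})$. Then $M^+(x)\sim(p\gamma)^{-1}x^{-\gamma}$. For $p=1$ condition \eqref{window} holds. Let $p>1$, let $x$ be the midpoint of two consecutive atoms, and put $d=x^{1-1/p}$. The atoms beyond $x/2$ have masses $O(dx^{-1-\gamma})$, and their distances from each other and from $x$ are at least a constant times $d$. So the expression in \eqref{power} is $O(d^{-\gamma})$. The Poincar\'e inequality therefore holds if and only if $p=1$.

\subsection{Perturbed stable noise}

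Fix $\beta,\varepsilon\in(0,1)$. Starting from $|y|^{-1-\gamma}dy$, remove the intervals $\pm(2^k,2^k+2^{\beta k})$ and add atoms of mass $2^{-(\gamma+\varepsilon)k}$ at $\pm2^k$, $k\geq1$. Neither the small jumps nor the asymptotics of $M^\pm$ are changed. Outside the removed intervals, the expression in \eqref{power} is bounded away from zero. In the $k$th removed interval, the atom at $2^k$ contributes at least a constant times $x^{1-\varepsilon-\beta(1+\gamma)}$. At the midpoint this is the exact order of its contribution, and the rest of $\Pi$ contributes $o(1)$. Hence
\begin{equation*}
\lambda>0\quad\Longleftrightarrow\quad\beta(1+\gamma)\leq1-\varepsilon.
\end{equation*}
In particular, \eqref{window} is not necessary.

\subsection{Singular compound Poisson noise}\label{ex:singular}

We construct a process that satisfies \eqref{criterion} and has $\lambda=0$. Let $\phi$ be a smooth probability density supported in $[0,1]$, and let $\phi_K(t)=K\sum_{j\in\Z}\phi(K(t-j))$. Let $p$ be smooth and supported in $[1,2]$. Expanding $\phi_K$ in a Fourier series and using van der Corput's lemma \cite[Chapter VIII]{stein1993}, we get
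\begin{equation*}
\sup_\zeta\left|\int e^{i\zeta y}p(y)\left(\phi_K(K^2y^2)-1\right)dy\right|\leq C_p\sum_{k\neq0}\frac{|\widehat\phi(2\pi k/K)|}{K|k|^{1/2}}=O(K^{-1/2}).
\end{equation*}
Start from a smooth probability density $p_0$ supported in $[1,2]$ and put $p_j(y)=p_{j-1}(y)\phi_{K_j}(K_j^2y^2)$. Choose $K_j\to\infty$ so fast that $\sup|\widehat p_j-\widehat p_{j-1}|\leq2^{-j-1}$. Then $p_j(y)dy$ converges weakly to a non-zero measure whose Fourier transform vanishes at infinity. Let $\Pi$ be the multiple of this measure with mass $1/6$, and let $L$ be the compound Poisson process with L\'evy measure $\Pi$. Then $\psi_*=1/6$, and $\rho_\pm>1$ by Theorem \ref{thm2}(I).

The law $\mu$ is carried by $[0,\infty)$. The event that $L$ has no jump in a time interval of length $\log(C/\delta)$ shows that $\mu([0,\delta])\geq c\delta^{1/6}$ for small $\delta$. In particular, $m=0$. For $K=K_j$, the measure $\Pi$ is carried by the set $E=\{y\in[1,2]:K^2y^2\in\Z+[0,1/K]\}$. This set consists of $O(K^2)$ intervals of length at most $K^{-3}$, at mutual distances at least $K^{-2}/8$. Let $\delta=K^{-5/2}$, $B=E+[0,\delta]$ and $g=\1_{[0,\delta]\cup B}$. By bounded almost everywhere approximation, \eqref{PI} applies to $g$.

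Let $x\geq0$ and $y\in E$. If $g(x+y)\neq g(x)$, then $x\in B$ or $x\in(B-y)\cap(\delta,\infty)$. Since $f$ is non-increasing on $(0,\infty)$, we have $\mu(B)=O(K^2\delta)$ and
\begin{equation*}
\mu\left((B-y)\cap(\delta,\infty)\right)\leq K^{-3}f(\delta)+2\delta\sum_{i\geq1}f(iK^{-2}/8)\leq K^{-3}\delta^{-1}+16K^2\delta.
\end{equation*}
Thus $\cE(g)=O(K^{-1/2})$, while $\Var_\mu(g)\geq c\delta^{1/6}=cK^{-5/12}$. Letting $j\to\infty$ gives $\lambda=0$.

\section{Proofs}\label{sec5}

We split the generator according to the L\'evy--It\^o decomposition as $\cL=\cL_0+\cL_1$, where
\begin{equation*}
\cL_1g(x)=\int_{|y|>1}\left(g(x+y)-g(x)\right)\Pi(dy).
\end{equation*}
The bounded jumps and the Gaussian component force a function of small energy to be nearly constant on bounded intervals. The large jumps connect distant intervals with the bulk of $\mu$, and the Raabe index measures how often they do so. The separate treatment of a compact set and a neighborhood of infinity follows the approach of \cite{persson1960} to Schr\"odinger operators. The rate of arrival by large jumps plays the part of the potential, and the condition on intervals is analogous to that of \cite{arendt1993} for diffusions with absorption.

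We write $\|g\|^2=\int g^2d\mu$ and $m_+=\max\{m,0\}$. If $g'$ has compact support, then It\^o's formula and stationarity give
\begin{equation}\label{stat}
\int zg'(z)f(z)\,dz=\int\cL g(z)f(z)\,dz.
\end{equation}
Since $2\Gamma(g)=\cL(g^2)-2g\cL g$, it follows that for such $g$
\begin{equation}\label{energy}
2\cE(g)=\int z(g^2)'(z)f(z)\,dz-2\int g(z)\cL g(z)f(z)\,dz.
\end{equation}

\subsection{The large jumps}

In this subsection we assume that $f$ is positive near $+\infty$. For $\ell\geq1$ let
\begin{equation*}
Q_\ell(I)=\int_{y>\ell}\mu(I-y)\,\Pi(dy),\qquad q_\ell(z)=\int_{y>\ell}f(z-y)\,\Pi(dy).
\end{equation*}
Thus $Q_\ell(I)$ is the stationary rate of jumps larger than $\ell$ that land in $I$, and $q_\ell$ is the density of $Q_\ell$.

Fix a smooth non-decreasing function $\vartheta$ with $\vartheta=0$ on $(-\infty,0]$ and $\vartheta=1$ on $[1,\infty)$. For $v\geq u+2$ put
\begin{equation*}
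h(z)=h_{u,v}(z)=\vartheta(z-u)\vartheta(v-z),\qquad H(z)=\int_{-\infty}^zh(s)\,ds.
\end{equation*}
There is a constant $C_0$, independent of $u$ and $v$, which bounds both $|\cL_0h|$ and $|\cL_0H|$. The function $\cL_0h$ vanishes outside $[u-1,u+2]\cup[v-2,v+1]$, and $\cL_0H$ vanishes outside $[u-1,v+1]$. If $u>m_+$, the monotonicity of $f$ gives
\begin{equation}\label{edges}
uf(u+1)-vf(v-1)\leq\int zh'(z)f(z)\,dz\leq(u+1)f(u)-(v-1)f(v).
\end{equation}
The same bounds hold with $h^2$ in place of $h$. We also set
\begin{equation*}
e(R)=6C_0+\int_{|y|>1}\min\{|y|,R\}\,\Pi(dy).
\end{equation*}
By dominated convergence, $e(R)=o(R)$ as $R\to\infty$.

\begin{lemma}\label{lem:flux}
Let $\ell\geq1$, $u-\ell>m_+$, $R=v-u\geq2$ and $I=[u,v]$. Then
\begin{align}
uf(u+1)-vf(v-1)&\leq Q_\ell(I)+e(R)f(u-\ell),\label{F1}\\
(u+1)f(u)-(v-1)f(v)&\geq Q_\ell([u+1,v-1])-\left(e(R)+RM^+(\ell)\right)f(u-1),\label{F2}\\
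u(R-2)f(v)&\leq C_0(R+2)f(u-1)+\int_0^\infty\mu(I-s)M^+(s\vee1)\,ds.\label{F3}
\end{align}
\end{lemma}

\begin{proof}
We have $|\int\cL_0h\,d\mu|\leq6C_0f(u-1)$ and
\begin{equation*}
\int\cL_1h\,d\mu=\int_{|y|>1}D(y)\,\Pi(dy),\qquad D(y)=\int h(z)\left(f(z-y)-f(z)\right)dz.
\end{equation*}
For $y\leq\ell$, the difference $f(z-y)-f(z)$ has the sign of $y$ on $I$. Its integral over $I$ equals both $\mu(I-y)-\mu(I)$ and $\int_{u-y}^uf-\int_{v-y}^vf$. Hence
\begin{align*}
-\min\{|y|,R\}f(u)\leq D(y)&\leq0,&&y<0,\\
0\leq D(y)&\leq\min\{y,R\}f(u-\ell),&&0<y\leq\ell.
\end{align*}
Moreover,
\begin{equation*}
\int_{y>\ell}D(y)\,\Pi(dy)=\int h\,dQ_\ell-M^+(\ell)\int h\,d\mu,\qquad0\leq\int h\,d\mu\leq Rf(u).
\end{equation*}
These bounds, \eqref{stat} for $g=h$, and \eqref{edges} give \eqref{F1} and \eqref{F2}.

For \eqref{F3} apply \eqref{stat} to $g=H$. The left-hand side is at least $u(R-2)f(v)$. The operator $\cL_0$ contributes at most $C_0(R+2)f(u-1)$. Since $H$ is non-decreasing,
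\begin{equation*}
\cL_1H(z)\leq\int_{y>1}\int_0^yh(z+s)\,ds\,\Pi(dy)=\int_0^\infty h(z+s)M^+(s\vee1)\,ds,
\end{equation*}
and it remains to integrate with respect to $\mu$.
\end{proof}

The next two lemmas pass between the Raabe index and the measures $Q_\ell$.

\begin{lemma}\label{lem:inflow}
Suppose that $\rho_+>1$ and let $K\geq1$. There are $R\geq1$ and $x_1$ such that
\begin{equation*}
Q_\ell([x-1,x+R+1])\geq f(x+R)
\end{equation*}
whenever $x\geq x_1$, $\ell\geq1$, $x-1-\ell>m_+$ and $f(x-1-\ell)\leq Kf(x+R)$.
\end{lemma}

\begin{proof}
Fix $1<\rho<\rho_+$. By \eqref{fekete} we can choose $R\geq1$ such that $\rho_+(R)>\rho$ and $(\rho-1)R-3-Ke(R+2)\geq1$. For all large $x$ we have $f(x)\geq(1+\rho R/x)f(x+R)$, and so
\begin{equation*}
(x-1)f(x)-(x+R+1)f(x+R)\geq\left((\rho-1)R-3\right)f(x+R).
\end{equation*}
Now use \eqref{F1} with $u=x-1$ and $v=x+R+1$.
\end{proof}

\begin{lemma}\label{lem:converse}
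Let $c>0$. Suppose that for every sufficiently large $R$ there is $x(R)$ with the following property. If $x\geq x(R)$ and $f(x)\leq2f(x+R)$, then for some $\ell\in[1,x/2]$
\begin{equation*}
M^+(\ell)\leq c/2\quad\text{and}\quad Q_\ell([x+2,x+R-1])\geq cRf(x).
\end{equation*}
Then $\rho_+\geq1+c/2$.
\end{lemma}

\begin{proof}
For large $x$ with $f(x)\leq2f(x+R)$, inequality \eqref{F2} with $u=x+1$ and $v=x+R$ gives
\begin{equation*}
\left(x+2+e(R)-cR/2\right)f(x)\geq(x+R-1)f(x+R).
\end{equation*}
For the other $x$ we have $x(f(x)/f(x+R)-1)\geq x$. Hence $R\rho_+(R)\geq R-3-e(R)+cR/2$. Divide by $R$ and let $R\to\infty$.
\end{proof}

We also need to know that $Q_\ell$ cannot concentrate on small sets.

\begin{lemma}\label{lem:spread}
For every $R\geq1$ there is $c_R>0$ with the following property. For every $\ell\geq1$ and every closed interval $I$ of length $R$, there is an interval $J\subset I+[-4,4]$ of length one on which $q_\ell\geq c_RQ_\ell(I)$.
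\end{lemma}

\begin{proof}
Let $I'$ be a closed interval of length $R$. If its distance from $m$ is at least $2$, then $f\geq\mu(I')/R$ on the adjacent interval of length $2$ on the side of $m$. Otherwise $[m,m+2]\subset I'+[-4,4]$, and $f\geq f(m+2)>0$ on $[m,m+2]$. In both cases $I'+[-4,4]$ contains a closed interval of length $2$ on which $f\geq c\mu(I')$, where $c=\min\{1/R,f(m+2)\}$.

Apply this to $I'=I-y$. For every $y$ we obtain $k\in\Z$ such that $[k,k+1]\subset I+[-4,4]$ and $f(\cdot-y)\geq c\mu(I-y)$ on $[k,k+1]$. Let $Y_k$ be the set of $y>\ell$ for which a given $k$ has this property. It is measurable, since by unimodality only the two endpoints have to be checked. At most $R+8$ values of $k$ occur, so one of them satisfies $\int_{Y_k}\mu(I-y)\Pi(dy)\geq Q_\ell(I)/(R+8)$. Take $J=[k,k+1]$ and $c_R=c/(R+8)$.
\end{proof}

\subsection{The bounded jumps and the Gaussian component}

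\begin{lemma}\label{lem:local}
Suppose that $\psi_*>0$. For every $D>0$ there are $C_D$ and $\ell_D\geq\max\{D,1\}$ with the following property. If $B$ is an interval of length $\ell\geq\ell_D$ and $W=B+[-3\ell,3\ell]$, then
\begin{equation*}
\int_B\int_{|s|\leq D}\left(g(x+s)-g(x)\right)^2ds\,dx\leq C_D\int_W\left(\Gamma(g)+\ell^{-2}g^2\right)dx.
\end{equation*}
\end{lemma}

\begin{proof}
Choose $r$ with $2\Pi(\{|y|>r\})<\psi_*$. Define $\psi_r$ and $\Gamma_r$ like $\psi$ and $\Gamma$, with $\Pi$ restricted to $[-r,r]$. Then $\liminf_{|\zeta|\to\infty}\psi_r(\zeta)>0$. The function $\psi_r$ has no zero other than the origin, since it would vanish at all integer multiples of such a zero. Also $\psi_r(\zeta)\sim\sigma^2\zeta^2/2$ as $\zeta\to0$, where $\sigma^2=b+\int_{|y|\leq r}y^2\Pi(dy)>0$. Hence $\psi_r(\zeta)\geq c\min\{\zeta^2,1\}$. By Plancherel's theorem, every smooth compactly supported $G$ satisfies
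\begin{equation}\label{plancherel}
\int_\R\int_{|s|\leq D}\left(G(x+s)-G(x)\right)^2ds\,dx\leq C\int_\R\Gamma_r(G)\,dx,
\end{equation}
with $C$ depending on $D$.

Let $\ell_D=\max\{D,r,1\}$. Take a smooth $\chi$ with values in $[0,1]$, equal to one on $B+[-\ell,\ell]$, supported in $B+[-2\ell,2\ell]$, and such that $|\chi'|\leq2/\ell$. For $G=\chi g$ we have
\begin{equation*}
G(x+y)-G(x)=\chi(x+y)\left(g(x+y)-g(x)\right)+g(x)\left(\chi(x+y)-\chi(x)\right).
\end{equation*}
Together with the product rule, this gives $\Gamma_r(G)\leq(2\Gamma(g)+4\sigma^2\ell^{-2}g^2)\1_W$. Now apply \eqref{plancherel}.
\end{proof}

\begin{lemma}\label{lem:step}
For every $t>0$ there are constants $t'$, $C_t$ and a random variable $Y\in[t,t']$ such that for all $g$
\begin{equation*}
\E\int_{x>m+t'}\left(g(x)-g(x-Y)\right)^2f(x)\,dx\leq C_t\,\cE(g).
\end{equation*}
\end{lemma}

\begin{proof}
There is a probability measure $\eta$ on some $[r_1,r_2]\subset(0,\infty)$ such that
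\begin{equation}\label{onestep}
\int_{x>m+r_2}\int\left(g(x)-g(x-y)\right)^2\eta(dy)f(x)\,dx\leq C\,\cE(g).
\end{equation}
Indeed, if $\Pi$ charges $(-\infty,0)$, take the reflection of a normalized restriction of $\Pi$. If $\Pi$ charges $(0,\infty)$, take a normalized restriction of $\Pi$ and use $f(x)\leq f(x-y)$. If $\Pi=0$, take $\eta=\delta_1$ and use $(g(x)-g(x-1))^2f(x)\leq\int_{x-1}^x(g')^2f$.

Let $(S_k)$ be a random walk with steps of law $\eta$ and $S_0=0$. Choose $N\geq t/r_1$, and put $Y=S_N$ and $t'=Nr_2$. For $x>m+t'$,
\begin{equation*}
\left(g(x)-g(x-Y)\right)^2f(x)\leq N\sum_{k=1}^N\left(g(x-S_{k-1})-g(x-S_k)\right)^2f(x-S_{k-1}).
\end{equation*}
By \eqref{onestep}, the claim holds with $C_t=N^2C$.
\end{proof}

\begin{lemma}\label{lem:compact}
Suppose that $\psi_*>0$ and \eqref{A} holds. Let $\|g_j\|\leq1$ and $\cE(g_j)\to0$. Then there are a constant $c$ and a subsequence along which $\int_{|x|\leq x_0}(g_j-c)^2d\mu\to0$ for every $x_0$.
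\end{lemma}

\begin{proof}
After a reflection if necessary, the interior of the support of $\mu$ is $S=(s_0,\infty)$ with $s_0\geq-\infty$. The density is bounded away from zero on compact subsets of $S$. Hence $(g_j)$ is bounded in $L^2_{\rm loc}(S)$ and $\Gamma(g_j)\to0$ in $L^1_{\rm loc}(S)$, where both spaces refer to Lebesgue measure.

Along a subsequence, there is $y_0>0$ such that
\begin{equation}\label{period}
g_j(\cdot+y_0)-g_j\to0\quad\text{in }L^2_{\rm loc}(S).
\end{equation}
If $b>0$, any $y_0$ will do. Otherwise pass to a subsequence along which $\|g_j(\cdot+y)-g_j\|\to0$ for $\Pi$-almost all $y$, and let $y_0=|y|$ for one such $y$. A negative $y$ is needed only if $\Pi$ charges $(-\infty,0)$, and then $S=\R$.

Fix $z_0\in S$ and put $A=\sup_j\int_{z_0}^{z_0+y_0}g_j^2dx<\infty$. By \eqref{period}, every bounded interval $W\subset[z_0,\infty)$ satisfies
\begin{equation*}
\limsup_j\int_Wg_j^2\,dx\leq A\left(|W|/y_0+2\right).
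\end{equation*}
Let $I\subset S$ be a compact interval of length $D$, and let $\ell\geq\ell_D$. For a large integer $k$, the interval $I+ky_0$ lies in an interval $B$ of length $\ell$ with $B+[-3\ell,3\ell]\subset[z_0,\infty)$. From \eqref{period} and Lemma \ref{lem:local} we get
\begin{equation*}
\limsup_j\int_I\int_I\left(g_j(x)-g_j(x')\right)^2dx\,dx'\leq C_D\,\ell^{-2}A\left(7\ell/y_0+2\right).
\end{equation*}
The right-hand side tends to zero as $\ell\to\infty$. Pass to a subsequence along which the averages of $g_j$ over $[z_0,z_0+y_0]$ converge to some $c$. Then $g_j\to c$ in $L^2_{\rm loc}(S)$.

If $\Pi=0$, then $\mu$ is Gaussian and the proof is complete. Otherwise there is a non-zero measure $\Pi'\leq\Pi$, with compact support in $\R\setminus\{0\}$, such that $f*\Pi'$ is bounded. Indeed, by \eqref{A} either $f$ is bounded or $\Pi'$ can be chosen with a bounded density. The set $I'=(\overline S\cap[-x_0,x_0])+\operatorname{supp}\Pi'$ is a compact subset of $S$, because $\Pi$ is carried by $(0,\infty)$ when $s_0>-\infty$. Comparing $g_j(x)$ with $g_j(x+y)$ gives
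\begin{equation*}
\Pi'(\R)\int_{|x|\leq x_0}(g_j-c)^2d\mu\leq4\cE(g_j)+2\sup(f*\Pi')\int_{I'}(g_j-c)^2dx\to0.\qedhere
\end{equation*}
\end{proof}

\subsection{The tails}

We now combine the two kinds of jumps.

\begin{lemma}\label{lem:tail}
Suppose that $\psi_*>0$ and $\rho_+>1$. There are $x_0$ and $C$ such that for all $g$
\begin{equation*}
\int_{x>x_0}g^2\,d\mu\leq C\,\cE(g)+\frac14\|g\|^2.
\end{equation*}
\end{lemma}

\begin{proof}
We may assume that $f$ is positive near $+\infty$. Take $R$ and $x_1$ from Lemma \ref{lem:inflow} with $K=32$, and let $D=R+5$. For $\ell\geq\ell_D$ put
\begin{equation*}
B_k=[k\ell,(k+1)\ell],\qquad W_k=[(k-3)\ell,(k+4)\ell].
\end{equation*}
Call $k$ \textit{flat} if $(k-3)\ell>\max\{m_+,x_1\}$ and $\sup_{W_k}f\leq32\inf_{W_k}f$. Let $F$ be the union of the intervals $B_k$ with flat $k$.

We first estimate the integral over $F$. The constants $c$, $C_1$ and $C_2$ below do not depend on $\ell$. Let $x\in B_k$ with $k$ flat. Both $x-1-\ell$ and $x+R$ belong to $W_k$. By Lemmas \ref{lem:inflow} and \ref{lem:spread}, there is an interval $J\subset[x-D,x+D]$ of length one on which $q_\ell\geq cf(x)$. Averaging $g(x)^2\leq2(g(z)-g(x))^2+2g(z)^2$ over $z\in J$, we obtain
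\begin{equation*}
g(x)^2f(x)\leq2f(x)\int_{|s|\leq D}\left(g(x+s)-g(x)\right)^2ds+\frac2c\int_{x-D}^{x+D}g(z)^2q_\ell(z)\,dz.
\end{equation*}
Integrate over $B_k$, apply Lemma \ref{lem:local} and the flatness of $k$ to the first term, and sum over flat $k$. Almost every point lies in at most seven of the $W_k$, so
\begin{equation*}
\int_Fg^2\,d\mu\leq C_1\left(\cE(g)+\ell^{-2}\|g\|^2+\int g^2\,dQ_\ell\right).
\end{equation*}
The last integral satisfies
\begin{equation*}
\int g^2\,dQ_\ell=\int_\R\int_{y>\ell}g(x+y)^2\,\Pi(dy)\mu(dx)\leq4\cE(g)+2M^+(\ell)\|g\|^2.
\end{equation*}
Since $M^+(\ell)\to0$, we can fix $\ell$ so large that
\begin{equation}\label{flatpart}
\int_Fg^2\,d\mu\leq C_2\,\cE(g)+\frac1{16}\|g\|^2.
\end{equation}

We next move every distant point either into $F$ or to a place where $f$ is much larger. Let $Y\in[4\ell,t']$ be given by Lemma \ref{lem:step}, put $T=t'+4\ell$, and let $Y'\geq T$ be given by the same lemma. For a sufficiently large $x_0$, split $(x_0,\infty)$ into
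\begin{equation*}
A_1=\{x>x_0:f(x-T)\leq32f(x)\},\qquad A_2=\{x>x_0:f(x-T)>32f(x)\}.
\end{equation*}
If $x\in A_1$ and $x-Y\in B_k$, then $W_k\subset[x-T,x]$, so $k$ is flat. Thus $x-Y\in F$. Since $f(x)\leq f(x-Y)$,
\begin{equation*}
\int_{A_1}g^2\,d\mu\leq C\,\cE(g)+2\,\E\int_{A_1}g(x-Y)^2f(x-Y)\,dx\leq C\,\cE(g)+2\int_Fg^2\,d\mu.
\end{equation*}
If $x\in A_2$, then $f(x)\leq f(x-Y')/32$, and in the same way
\begin{equation*}
\int_{A_2}g^2\,d\mu\leq C\,\cE(g)+\frac1{16}\|g\|^2.
\end{equation*}
Adding these bounds and using \eqref{flatpart} completes the proof.
\end{proof}

\subsection{Proofs of Theorems \ref{thm1} and \ref{thm2}}

\begin{proof}[Proof of Theorem \ref{thm1}]
(I) Adding \eqref{PI} for $\cos\zeta x$ and $\sin\zeta x$ gives $\lambda(1-|\widehat\mu(\zeta)|^2)\leq\psi(\zeta)$. By the Riemann--Lebesgue lemma, $\lambda\leq\psi_*$.

By reflection it remains to consider $\rho_+$, and we may assume that $f$ is positive near $+\infty$. Let $R>2$, $x>m_+$ and $g=h_{x,x+R}$. We have $\int(g(z)-g(z+y))_+dz\leq\min\{|y|,R\}$, and hence $-\int g\cL g\,d\mu\leq e(R)f(x)$. By \eqref{energy} and \eqref{edges},
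\begin{equation*}
2\cE(g)\leq\left(x+1+2e(R)\right)f(x)-(x+R-1)f(x+R).
\end{equation*}
By the Cauchy--Schwarz inequality,
\begin{equation*}
\Var_\mu(g)\geq\left(1-\mu([x,\infty))\right)\|g\|^2\geq(1-o(1))(R-2)f(x+R)\quad\text{as }x\to\infty.
\end{equation*}
Therefore \eqref{PI} implies
\begin{equation*}
\frac{f(x)}{f(x+R)}\geq\frac{x+R-1+2\lambda(1-o(1))(R-2)}{x+1+2e(R)}.
\end{equation*}
This gives $R\rho_+(R)\geq(1+2\lambda)(R-2)-2e(R)$. Divide by $R$ and let $R\to\infty$.

(II) The necessity of \eqref{criterion} follows from (I). Suppose that \eqref{criterion} holds and $\lambda=0$. Then there are $g_j$ with $\int g_jd\mu=0$, $\|g_j\|=1$ and $\cE(g_j)\to0$. Take the subsequence and the constant $c$ from Lemma \ref{lem:compact}. Lemma \ref{lem:tail} and its reflected version, applied to $g_j-c$, show that for some $x_0$ and $C$
\begin{equation*}
\frac12\|g_j-c\|^2\leq\int_{|x|\leq x_0}(g_j-c)^2d\mu+C\,\cE(g_j)\to0.
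\end{equation*}
This contradicts $\|g_j-c\|^2=1+c^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
(I) We may assume that $f$ is positive near $+\infty$. We check the hypothesis of Lemma \ref{lem:converse} with $c=c_1/(32R_1)$. Fix $\ell\geq2$ such that $M^+(\ell)\leq c/2$ and \eqref{window} holds on $[\ell,\infty)$. Let $R$ be so large that
\begin{equation*}
I=[x+\ell,\,x+R-1-R_1]
\end{equation*}
has length at least $R/2+2$. Let $x$ be large, with $f(x)\leq2f(x+R)$, and apply \eqref{F3} to $I$. The left-hand side is at least $xRf(x)/4$. On the right-hand side, the first term and the integral over $s\leq\ell$ are $O(f(x))$ as $x\to\infty$. Put
\begin{equation*}
U=\int_\ell^{2x}\mu(I-s)M^+(s)\,ds.
\end{equation*}
By Fubini's theorem,
\begin{align*}
\int_{2x}^\infty\mu(I-s)M^+(s)\,ds&\leq M^+(2x)\,|I|\,\mu((-\infty,R-x]),\\
U&\geq M^+(2x)\,|I|\,\mu([R-x,x]).
\end{align*}
So for large $x$ the integral over $s>2x$ is at most $U$. It follows that $U\geq xRf(x)/16$ for large $x$.

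For every $z$, another application of Fubini's theorem gives
\begin{equation*}
\int_\ell^\infty\1_I(z+s)\,\Pi((s,s+R_1])\,ds\leq R_1\int_{y>\ell}\1_{[x+2,x+R-1]}(z+y)\,\Pi(dy).
\end{equation*}
Integrating with respect to $\mu(dz)$ and using \eqref{window}, we conclude that
\begin{equation*}
Q_\ell([x+2,x+R-1])\geq\frac{c_1U}{2xR_1}\geq cRf(x).
\end{equation*}

(II) We first show that
\begin{equation}\label{fw}
f(x)\asymp w(x)\quad\text{as }|x|\to\infty.
\end{equation}
It is enough to consider $x\to+\infty$. Write $\mu$ as the convolution of a law $\mu'$ with the compound Poisson law whose L\'evy density is $n\1_{(1,\infty)}$. Keeping only the term with one jump, we get for large $x$
\begin{equation*}
f(x)\geq\mu([x,x+1])\geq c\,\mu'([-x/2,x/2])\,n(2x)\geq c'w(x).
\end{equation*}
For the upper bound, apply \eqref{F3} to $I=[x-3,x]$ and split the integral at $x/2$. For large $x$ this gives
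\begin{equation*}
(x-3)f(x)\leq\left(5C_0+3\int_0^{x/2}M^+(s\vee1)\,ds\right)f(x/3)+3M^+(x/2).
\end{equation*}
The bracket is $o(x)$. By \eqref{DV}, the ratio $\varphi=f/w$ therefore satisfies $\varphi(x)\leq C+\varphi(x/3)/2$ for large $x$. Since $\varphi$ is locally bounded on $(m_+,\infty)$, it is bounded near $+\infty$. This proves \eqref{fw}.

From \eqref{fw}, \eqref{DV} and unimodality we obtain $f\geq cw$ on $\R$. For every $R$ we also obtain $\mu([u-1,u+R+1])\leq C_Rw(u)$ for all $u\in\R$. Finally, there is $K$ such that $f(x/3)\leq Kf(2x)$ for large $x$.

Suppose that $\rho_+>1$. Lemma \ref{lem:inflow}, with this $K$ and with $\ell=x/2$, gives $R$ such that for large $x$
\begin{equation*}
f(x+R)\leq Q_{x/2}([x-1,x+R+1])\leq C_R\int_{y>x/2}w(x-y)\,\Pi(dy).
\end{equation*}
In view of \eqref{fw} and \eqref{DV}, this implies \eqref{heavy}.

Conversely, suppose that \eqref{heavy} holds. For large $x$ and all $z\in[x,2x]$,
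\begin{equation*}
q_{x/2}(z)\geq c\int_{y>z/2}w(z-y)\,\Pi(dy)\geq c'w(z)\geq c''f(x).
\end{equation*}
Thus $Q_{x/2}([x+2,x+R-1])\geq c''Rf(x)/2$ for every $R\geq6$ and all large $x$. Since $M^+(x/2)\to0$, Lemma \ref{lem:converse} yields $\rho_+>1$.
\end{proof}

\end{document}
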